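# A short proof of the dimension formula for multiple points on Brownian loop-soup cluster boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Li and Qian computed the Hausdorff dimensions of the simple and double points on every portion of every cluster boundary of a Brownian loop soup, and showed that these boundaries have no triple points. We give a short proof of their full theorem. It uses no separation lemma of Lawler type, no extremal distance, no up-to-constants estimate and no exploration of a conformal loop ensemble (CLE).

## 1. The theorem and what is new

Let $\Gamma_{\mathbb D}$ be a Brownian loop soup of intensity $c\in(0,1]$ in the unit disc, normalised so that $c=1$ is critical. Let $M_k$ be the set of points visited at least $k$ times in total by its loops. Put

$$\xi_c(n)=\tfrac1{48}\Big(\big(\sqrt{24n+1-c}-\sqrt{1-c}\big)^2-4(1-c)\Big).$$

Then $0<\xi_c(2)<\xi_c(4)\le 2<\xi_c(6)$. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$.

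**Theorem** (Gao–Li–Qian [1, Theorem 1.1]). *Almost surely, for every cluster $K$, every component $O$ of $\mathbb C\setminus\overline K$ and every open set $V$ meeting $\partial O$,*

$$\dim(M_k\cap\partial O\cap V)=2-\xi_c(2k)\quad(k=1,2),\qquad M_3\cap\partial O=\emptyset .$$

The Jordan curves $\partial O$ are the inner and outer boundaries of $K$. Every portion of such a curve contains a nonempty set $\partial O\cap V$, so this is the full statement of [1].

**Previous work.** For a single Brownian path, the corresponding results are due to Lawler [2], Kiefer–Mörters [3] and Burdzy–Werner [4], with exponents computed by Lawler–Schramm–Werner [5]. Qian [6] computed $\xi_c$ and predicted the theorem. For $c=1$, it is now known that there are no boundary double points [7].

To my knowledge, [1] contains the only proof of the theorem. It proves a loop-soup separation lemma by a multiscale analysis of extremal distances and deduces up-to-constants estimates. It then decomposes loops into excursions and links to estimate moments. A zero–one law comes from partial exploration of CLE and pinned-cluster measures, with further arguments for inner boundaries and nested clusters. The authors remark that the extremal-distance method of [8] could replace their separation lemma; the other stages would remain.

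**What is new.** The contribution is the proof, which makes three simplifications.

1. A one-step inequality (Lemma 2), used along a sequence of record scales, replaces the separation lemma and the up-to-constants estimates.
2. We sample points of a path by time instead of by hitting small discs. The arms from such a point are ordinary Brownian motions, so excursions and last-exit decompositions are not needed.
3. One insertion argument (Proposition 8) gives the almost sure statement for all portions of all boundaries of all clusters at once.

No result of [1] is used. Our external inputs are (E), (S) and (T) below, all of which are also inputs to [1].

**Borrowed ideas.** Lemma 2 is in the spirit of Kesten [9] and of [8]. Keeping clusters small by FKG and thinness follows [1, 10], and Lemma 1(a) also appears in [1]. Viewing paths from a typical intersection point goes back to Le Gall [11]. Section 6 is a continuum form of the local modification arguments of percolation theory [12].

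## 2. Notation and inputs

Write $B(z,r)$ for the open disc, $B_r=B(0,r)$, and $\mathbb R_-=(-\infty,0]$. We often identify paths and clusters with their traces. Let $h_t$ be the heat kernel and $P^t_{a,b}$ the law of a Brownian bridge. Set

$$\lambda=\frac c2\int_{\mathbb C} da\int_0^\infty\frac{dt}{t}\,h_t(a,a)P^t_{a,a},\qquad \mu_{a,b}=\int_0^\infty dt\,h_t(a,b)P^t_{a,b}.$$

The soup $\Gamma$ is a Poisson process of intensity $\lambda$, and $\Gamma_D$ consists of its loops contained in $D$ [13]. The measure $\lambda$ is invariant under similarities. The loops in a bounded domain with diameter at least $r>0$ have finite mass. We use the FKG inequality and the multivariate Mecke formula for Poisson processes [14]. Auxiliary Brownian motions are independent of each other and of the soup.

Let $\mu^D_{a,b}$ be $\mu_{a,b}$ restricted to paths in $D$. Its mass is the Green function $G_D(a,b)$, and its time reversal is $\mu^D_{b,a}$. The strong Markov property gives:

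**(M)** If $B\ni a$ is a disc with $\overline B\subset D\setminus\{b\}$, then $\mu^D_{a,b}$ is obtained by running a Brownian motion from $a$ until it exits $B$, at $u$ say, and continuing with $\mu^D_{u,b}$.

We need three definitions.

- For a set $X$ and a collection of loops $\Xi$, let $[X]_\Xi$ be the closure of the union of $X$ and the clusters of $\Xi$ that meet $X$. It increases with $X$ and with $\Xi$.
- A closed set is *passable at* $(z;r,R)$ if some curve in its complement joins $\overline B(z,r)$ to $\partial B(z,R)$.
- A compact set *surrounds* $A$ if $A$ misses the unbounded component of its complement.

The three inputs are as follows.

**(E) The value of the exponent** (Qian [6, Theorem 1.5]; Cai–Gao [15, Proposition 2.9]). Let $X$ be the union of $n$ Brownian motions from $0$ conditioned to exit $\mathbb D$ at $1$. Then

$$q(\varepsilon):=\mathbb P\big([X]_{\Gamma_{\mathbb D}}\text{ is passable at }(0;\varepsilon,1)\big)=\varepsilon^{\xi_c(n)+o(1)} .$$

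Indeed, the filling of $X$ is a radial restriction sample with exponents $(0,n)$. By [15], the filling of $[X]_{\Gamma_{\mathbb D}}$ is Qian's generalized restriction sample with these exponents. By [6], the component of its interior containing $0$ has conformal radius below $\varepsilon$ with probability $\varepsilon^{\xi_c(n)+o(1)}$. Koebe's quarter theorem gives (E).

**(S) Subcriticality** (Sheffield–Werner [16, Lemmas 9.4 and 9.7]). Almost surely every cluster of $\Gamma_{\mathbb D}$ has its closure in $\mathbb D$, and for each $r>0$ only finitely many clusters have diameter above $r$.

**(T) Thinness** (Nacu–Werner [10, Lemmas 2 and 4]). For all $r,R>0$, the loops of diameter at least $r$ whose outer boundary meets $\overline B_R$ have finite $\lambda$-mass. These include all loops of diameter at least $r$ that meet $\overline B_R$ without surrounding it.

**Lemma 1.** *(a) For bounded $D$ and $\rho>0$, with positive probability all clusters of $\Gamma_D$ have diameter less than $\rho$.*

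*(b) Almost surely, a loop of $\Gamma_{\mathbb D}$ that meets the closure of a cluster belongs to that cluster.*

*Proof.* (a) By (S), there is $t\in(1/2,1)$ such that, with positive probability, all clusters of $\Gamma_{\mathbb D}$ meeting $B_{1/2}$ lie in $B_t$. Let $D'\supset\mathbb D$ be bounded. Independently and with positive probability, no loop of $\Gamma_{D'}\setminus\Gamma_{\mathbb D}$ meets $B_t$. On both events, the clusters of $\Gamma_{D'}$ meeting $B_{1/2}$ lie in $\mathbb D$.

By scaling, for each $z$, the decreasing event that all clusters of $\Gamma_D$ meeting $B(z,\rho/6)$ lie in $B(z,\rho/3)$ has positive probability. Cover $D$ by finitely many discs $B(z,\rho/6)$ and apply FKG.

(b) By the Mecke formula, it suffices to fix a connected set $K$ with more than one point and show that almost every loop meeting $\overline K$ meets $K$. Just after first hitting $\overline K$, the loop makes arbitrarily small closed curves around the hitting point. These meet $K$. ∎

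## 3. Non-disconnection estimates

Fix $n\ge1$ and numbers $0<\alpha<\xi_c(n)<\beta$. In this section, constants in $\lesssim$ may depend on $c,n,\alpha,\beta$.

Let $Y$ be the union of $n$ Brownian motions from $0$, stopped on $\partial\mathbb D$ at points $y_1,\dots,y_n$. Set

$$p(\varepsilon)=\mathbb P\big([Y]_{\Gamma_{\mathbb D}}\text{ is passable at }(0;\varepsilon,1)\big),\qquad p(1)=1 .$$

Brownian motion immediately surrounds a neighbourhood of its starting point. So we can fix $\rho<1/100$ such that, with probability at least $1-2^{-\beta-1}$, each of $n$ Brownian motions from $0$ surrounds $B_{10\rho}$ before leaving $B_{1/2}$.

Let $o=-1-2\rho$ and $J=\partial B_{1+2\rho}\cap B(o,\rho)$. For $\varepsilon\le1/4$, let $H_\varepsilon$ be the event that some curve in $\overline B_{1+2\rho}$ joins $\overline B_\varepsilon$ to $J$ and avoids

$$[Y]_{\Gamma_{B_2}}\cup\bigcup_i B(y_i,10\rho).$$

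Put $g_\varepsilon=\mathbb P(H_\varepsilon)$.

**Lemma 2.** *There is $C$ such that $p(\varepsilon/2)\le 2^{-\beta-1}p(\varepsilon)+Cg_\varepsilon$ for all $\varepsilon\le 1/4$.*

*Proof.* Continue the Brownian motions to $\partial B_2$ and call their union $Y'$. With probability $p(\varepsilon/2)$, some curve joins $\overline B_\varepsilon$ to $\partial B_2$ and avoids $[Y']_{\Gamma_{B_2}}$. Split this event into two cases.

Suppose first that, for some $i$, the continuation from $y_i$ fails to surround $B(y_i,10\rho)$ before leaving $B(y_i,1/2)$. This failure is independent of $(Y,\Gamma)$, and $[Y]_{\Gamma_{\mathbb D}}$ must still be passable at $(0;\varepsilon,1)$. So this case has probability at most $2^{-\beta-1}p(\varepsilon)$.

Otherwise the curve avoids every $B(y_i,10\rho)$. Stop it when it first hits $\partial B_{1+2\rho}$, and cover this circle by $C$ rotated copies of $J$. By rotation invariance, this case has probability at most $Cg_\varepsilon$. ∎

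On $H_\varepsilon$ there is room to continue the paths. Define

$$\Lambda=\{y\in\partial\mathbb D:|y+1|\ge7\rho\},\qquad W=\{\zeta:|\zeta|>1+4\rho,\ \operatorname{dist}(\zeta,\mathbb R_-)>2\rho\},$$

and put $W_y=W\cup B(y,5\rho)$.

**Lemma 3.** *Fix a bounded $D\supset B_2$. With probability $\gtrsim g_\varepsilon$, where the constant also depends on $D$, all $y_i$ lie in $\Lambda$ and some curve in $B_2\cup\mathbb R_-$ from $\overline B_\varepsilon$ to $-\infty$ avoids $[Y\cup\bigcup_iW_{y_i}]_{\Gamma_D}$.*

*Proof.* Given $Y$, the event $H_\varepsilon$ is decreasing in the soup. By FKG and Lemma 1(a), with probability $\gtrsim g_\varepsilon$ it occurs and all clusters of $\Gamma_D$ have diameter less than $\rho$. In that case $[Y]_{\Gamma_D}=[Y]_{\Gamma_{B_2}}\subset\overline B_{1+\rho}$.

Extend the curve given by $H_\varepsilon$ along $J$ to $o$, and then along $(-\infty,o]$. The extended curve avoids $[Y]_{\Gamma_D}$. It stays at distance at least $2\rho$ from $W$ and at least $9\rho$ from each $y_i$. Hence it avoids each $[W_{y_i}]_{\Gamma_D}$. Finally, $|y_i-o|\ge9\rho$ gives $y_i\in\Lambda$. ∎

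Keeping a continuation inside $W_y$ costs only a constant. Indeed, a Brownian motion from $y\in\Lambda$ hits the compact arc $(1+\frac92\rho)\Lambda\subset W$ before leaving $B(y,5\rho)$ with probability bounded below. The Green function of the connected domain $W\cap B_9$, and the Poisson kernel of $W\cap B_2$ at the point $2$, are positive and continuous. Therefore, uniformly in $y\in\Lambda$ and $a\in B(6,2)$,

$$G_{W_y\cap B_9}(y,a)\gtrsim1,\tag{1}$$

$$\mathbb P\big(\text{Brownian motion from $y$, conditioned to exit $B_2$ at $2$, stays in }W_y\big)\gtrsim1.\tag{2}$$

**Proposition 4.** *(i) $p(\varepsilon)\lesssim\varepsilon^\alpha$ for all $\varepsilon\le1$.*

*(ii) There is a sequence of scales $\varepsilon\downarrow0$, called* good, *along which*

$$p(u)\lesssim(u/\varepsilon)^\beta g_\varepsilon\qquad\text{for all }u\in[\varepsilon,1].$$

*Proof.* Consider $n$ Brownian motions from $0$ conditioned to exit $B_2$ at $2$. Up to their exits from $\mathbb D$, their law has density between $3^{-n}$ and $3^n$ with respect to the unconditioned law. Together with Lemma 3 and (2), this gives

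$$g_\varepsilon\lesssim q(\varepsilon/2)\le3^np(\varepsilon).\tag{3}$$

(i) By (3) and (E), $g_\varepsilon\lesssim\varepsilon^\alpha$. By Lemma 2, the function $f(\varepsilon)=\varepsilon^{-\alpha}p(\varepsilon)$ satisfies $f(\varepsilon/2)\le\frac12f(\varepsilon)+C'$. So $f$ is bounded at dyadic scales, and (i) follows because $p$ is monotone.

(ii) By (3) and (E), $u^{-\beta}p(u)\to\infty$ as $u\to0$. This function therefore sets infinitely many records along $u=2^{-j}$. Call $\varepsilon\le1/8$ good if a record is set at $\varepsilon/2$. Then

$$p(u)\le(2u/\varepsilon)^\beta p(\varepsilon/2)\qquad\text{for all dyadic }u\in[\varepsilon,1].$$

Inserting the case $u=\varepsilon$ into Lemma 2 gives $p(\varepsilon/2)\le2Cg_\varepsilon$. Monotonicity of $p$ finishes the proof. ∎

We also need (i) for arbitrary starting points, with the central loops removed.

**Lemma 5.** *Let $r<R$, and let $X$ be the union of $n$ Brownian motions started anywhere in $\overline B(z,r)$ and stopped on $\partial B(z,R)$. With $\Xi=\Gamma_{B(z,R)}\setminus\Gamma_{B(z,r)}$,*

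$$\mathbb P\big([X]_\Xi\text{ is passable at }(z;r,R)\big)\lesssim(r/R)^\alpha .$$

*Proof.* We may assume $z=0$, $R=1$ and $r<1/4$. Let $Y_+$ be the union of the parts of the paths of $Y$ after they first hit $\partial B_{2r}$. Let $F_1$ be the event that $[Y_+]_\Xi$ is passable at $(0;r,1)$. From any point of $\overline B_r$, the hitting distribution of $\partial B_{2r}$ is at most three times the uniform one. So the probability to be bounded is at most $3^n\mathbb P(F_1)$.

Let $F_2$ be the event that all clusters of $\Gamma_{B_{4r}}$ have diameter less than $r$, and that every loop of $\Gamma_{\mathbb D}$ of diameter at least $r$ meeting $\overline B_{3r}$ surrounds this disc. This event is decreasing. By Lemma 1(a), (T), FKG and scaling, $\mathbb P(F_2)\gtrsim1$.

Assume $F_1\cap F_2$. No loop of $\Gamma_{\mathbb D}$ surrounds $\overline B_{3r}$, since such a loop would belong to $\Xi$, meet $Y_+$ and contradict $F_1$. So all loops meeting $\overline B_{3r}$ lie in $B_{4r}$. It follows that all clusters of $\Gamma_{\mathbb D}$ meeting $\overline B_{2r}$ lie in $B_{3r}$. The other clusters are clusters of $\Xi$ and can meet $Y$ only in $Y_+$. Hence

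$$[Y]_{\Gamma_{\mathbb D}}\subset\overline B_{3r}\cup[Y_+]_\Xi ,$$

and this set is passable at $(0;4r,1)$. By FKG, $\mathbb P(F_1)\mathbb P(F_2)\le p(4r)\lesssim r^\alpha$. ∎

## 4. The upper bounds

**Lemma 6.** *Let $X^1,\dots,X^k$ be Brownian paths of fixed durations $t_1,\dots,t_k$, with starting points distributed according to Lebesgue measure, and let $X$ be their union. Let $E$ be the set of points of $\mathbb D\cap\bigcap_iX^i$, other than the $2k$ endpoints, that lie on the boundary of a component of $\mathbb C\setminus[X]_{\Gamma_{\mathbb D}}$. Then, almost everywhere, $\dim E\le2-\xi_c(2k)$ if $k\le2$, and $E=\emptyset$ if $k=3$.*

*Proof.* Put $\xi=\xi_c(2k)$, and fix a small $\eta>0$ and a rational $R>0$. For dyadic $r<R/2$, call $v\in r\mathbb Z^2$ *marked* if:

- $B(v,R)$ lies in $\mathbb D$ and contains none of the endpoints;
- there are times $\tau_i\in r^{2+\eta}\mathbb Z\cap[0,t_i]$ with $X^i(\tau_i)\in \overline B(v,2r)$ for all $i$;
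- $[X]_{\Gamma_{\mathbb D}}$ is passable at $(v;2r,R)$.

Fix $v$ and the times $\tau_i$. The positions $X^i(\tau_i)$ are distributed according to Lebesgue measure. Given these positions, the futures and the reversed pasts are $2k$ independent Brownian motions. If $v$ is marked, they all reach $\partial B(v,R)$. By Lemma 5 with $n=2k$ and $\alpha=\xi-\eta$, the number $N_r$ of marked points has integral

$$\lesssim r^{-2}\cdot r^{-(2+\eta)k}\cdot r^{2k}\cdot r^{\xi-\eta}.$$

So with $\sigma=2-\xi+(k+2)\eta$, we have $\sum_r r^\sigma N_r<\infty$ almost everywhere.

Let $E_R$ be the set of points that lie within $r$ of a marked point for all small dyadic $r$. Then $\dim E_R\le\sigma$ if $\sigma>0$, and $E_R=\emptyset$ if $\sigma<0$. The paths are Hölder continuous with some exponent greater than $1/(2+\eta)$, so each point of $E$ lies in $E_R$ for all small $R$. Take the union over $R$ and let $\eta\to0$. ∎

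**Proof of the upper bounds in the Theorem.** Choose at most $k$ distinct loops of $\Gamma_{\mathbb D}$. From them cut $k$ pieces in total, over rational closed time intervals which, within each loop, are disjoint and avoid the root time. Under the product of the loop measures, the endpoints of the pieces have a joint density, and given the endpoints the pieces are independent bridges. So the pieces are absolutely continuous with respect to the paths of Lemma 6. By the Mecke formula, almost surely the conclusion of Lemma 6 holds for all of these countably many choices, with the unchosen loops as the soup.

The roots of the loops form a countable set. None of them lies in $M_2$, since points are polar. We may therefore ignore them.

Let $z\in M_k\cap\partial O$ be any other point. By Lemma 1(b), every loop through $z$ belongs to $K$. Choose $k$ visits to $z$, and pieces as above around these visits whose endpoints differ from $z$. The resulting set $[X]$ lies in $\overline K$, so $O$ lies in a single component of its complement. Thus $z$ belongs to the corresponding set $E$. This proves $\dim(M_k\cap\partial O)\le2-\xi_c(2k)$ for $k=1,2$, and $M_3\cap\partial O=\emptyset$. ∎

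## 5. The lower bound in one fixed picture

From now on, fix $k\in\{1,2\}$ and $0<s<2-\xi_c(2k)$. If there is no such $s$, there is no lower bound to prove.

Let $Z=B_{14}\cap\{\operatorname{Re}\zeta<3\}$. Given paths with union $X\subset B_{10}$ and a collection $\Xi$ of loops in $B_{12}$, let $U$ be the component of $Z\setminus[X]_\Xi$ containing $-13$. Call $(\gamma^1,\dots,\gamma^k;\Xi)$ a **seed** if:

1. each $\gamma^i$ is a loop in $B_{10}$ that surrounds $B(6,1/2)$;
2. all clusters of $\Xi$ have diameter less than $1$;
3. $\dim(\gamma^1\cap\dots\cap\gamma^k\cap\overline U)\ge s$.

A seed remains a seed when loops are removed from $\Xi$. Let $\pi$ be the normalised restriction of $\lambda$ to the loops in $B_{10}$ of diameter at least $1$.

**Proposition 7.** *If $\gamma^1,\dots,\gamma^k$ are independent with law $\pi$, then $(\gamma^1,\dots,\gamma^k;\Gamma_{B_{12}})$ is a seed with positive probability.*

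*Proof.* We use Section 3 with $n=2k$, taking $\alpha,\beta$ so close to $\xi_c(2k)$ that $2\beta-\alpha+s<2$.

We first work with open paths. Fix $a_i\ne b_i$ in $B(6,1)$. Sample $(X^1,\dots,X^k,\Gamma)$ from the finite measure

$$\mathbf Q=\bigotimes_i\mu^{B_{10}}_{a_i,b_i}\otimes\mathbb P,$$

and take $\Xi=\Gamma_{B_{12}}$. In Steps 1–3 we omit the superscript $B_{10}$. We write $\oplus$ for concatenation and put $\Delta=\overline B_{1/10}$.

*Step 1: the intersection measure.* For distinct $z,w$ near $0$, put

$$\nu^i_z=\mu_{a_i,z}\oplus\mu_{z,b_i},\qquad \nu^i_{z,w}=\mu_{a_i,z}\oplus\mu_{z,w}\oplus\mu_{w,b_i}+\mu_{a_i,w}\oplus\mu_{w,z}\oplus\mu_{z,b_i}.$$

Let $\mathbf Q_z=\bigotimes_i\nu^i_z\otimes\mathbb P$ and $\mathbf Q_{z,w}=\bigotimes_i\nu^i_{z,w}\otimes\mathbb P$. There is a random measure $I$ on $\Delta\cap\bigcap_iX^i$ such that, writing $\omega$ for the traces and the soup,

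$$\mathbf Q(d\omega)I(dz)=dz\,\mathbf Q_z(d\omega),\qquad \mathbf Q(d\omega)I(dz)I(dw)=dz\,dw\,\mathbf Q_{z,w}(d\omega).\tag{4}$$

It is the occupation measure for $k=1$ and the intersection local time for $k=2$.

We recall the standard construction. For the occupation measure $T^i$ of a single path, (4) is the Chapman–Kolmogorov equation. On $\Delta$, let

$$I_\eta(dz)=\prod_i\frac{T^i(B(z,\eta))}{\operatorname{area}(B_\eta)}\,dz .$$

Then $\mathbf Q(d\omega)I_\eta(dz)I_{\eta'}(dw)$ is given by the second formula in (4), with each $\nu^i_{z,w}$ averaged over $B(z,\eta)\times B(w,\eta')$. The kernel $\nu^i_{z,w}$ is weakly continuous off the diagonal and has mass $\lesssim\log(1/|z-w|)$. By superharmonicity, its averages obey the same bound, and the $k$th power of this bound is integrable.

By dominated convergence, $I_\eta(f)$ is Cauchy in $L^2(\mathbf Q)$ for each continuous $f$. So a subsequence of $I_\eta$ converges weakly, almost everywhere, to a measure $I$ carried by $\Delta\cap\bigcap_iX^i$. Testing against bounded continuous functions gives (4).

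Now let $A_z$ be the event that $\overline B(z,\varepsilon)$ meets $U$. For good $\varepsilon$, define

$$m_\varepsilon(dz)=g_\varepsilon^{-1}\mathbf 1_{A_z}\,I(dz).$$

*Step 2: the first moment.* Under $\mathbf Q_z$, after time reversal, we have $2k$ paths from $z$ to points of $B(6,1)$. By (M), they are independent Brownian motions until they exit $B(z,1)$.

Apply Lemma 3 with $D=B_{13}$, translated by $z$. By (1), the continuations that stay in the translated sets $W_{y_i}\cap B_9$ have mass $\gtrsim1$. For these continuations, follow the curve of Lemma 3 to the line $\operatorname{Re}\zeta=-13$, and then move vertically to $-13$. This route stays in $Z\setminus[X]_\Xi$, so $A_z$ occurs. Thus $\mathbf Q_z(A_z)\gtrsim g_\varepsilon$ uniformly in $z\in\Delta$, and by (4),

$$\mathbf Q[m_\varepsilon(\Delta)]\gtrsim1.\tag{5}$$

*Step 3: the second moment.* Let $z,w\in\Delta$ and $r=|z-w|>0$. We claim that

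$$\mathbf Q_{z,w}(A_z\cap A_w)\lesssim g_\varepsilon^2\,r^{\alpha-2\beta}\log^k(1/r).\tag{6}$$

Each of the $2^k$ terms of $\mathbf Q_{z,w}$ consists of $k$ paths between $z$ and $w$, together with $2k$ *outer* paths ending in $B(6,1)$. Of the outer paths, $k$ start at $z$ and $k$ start at $w$.

Suppose $r\ge4\varepsilon$. Using (M) and time reversal, cut off the $2k$ initial pieces from $z$ to $\partial B(z,r/3)$ and the $2k$ initial pieces from $w$ to $\partial B(w,r/3)$. These are independent Brownian motions. On $A_z\cap A_w$, together with the soups in these two disjoint discs, they are passable at $(z;\varepsilon,r/3)$ and at $(w;\varepsilon,r/3)$. By Proposition 4(ii), this has probability

$$p(3\varepsilon/r)^2\lesssim r^{-2\beta}g_\varepsilon^2 .$$

Condition on these pieces and on these two soups. The remainder of each path between $z$ and $w$ has mass $\lesssim\log(1/r)$. By (M), the remainder of each outer path is a Brownian motion from a point of $B(z,2r)$ to $\partial B(z,1)$, followed by a piece of bounded mass. These $2k$ Brownian motions, with the independent loops $\Gamma_{B(z,1)}\setminus\Gamma_{B(z,2r)}$, must be passable at $(z;2r,1)$. Lemma 5 gives a further factor $r^\alpha$, which proves (6) in this case.

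Suppose $r<4\varepsilon$. Bound the paths between $z$ and $w$ by their total mass, and apply Lemma 5 to the outer paths at $(z;4\varepsilon,1)$. This gives the bound $\varepsilon^\alpha\log^k(1/r)$, up to a constant. Proposition 4(ii) with $u=1$ gives $g_\varepsilon\gtrsim\varepsilon^\beta$. Hence $\varepsilon^\alpha\lesssim g_\varepsilon^2\varepsilon^{\alpha-2\beta}\lesssim g_\varepsilon^2r^{\alpha-2\beta}$, and (6) follows.

*Step 4: dimension.* By (4), (6) and the choice of $\alpha,\beta$, the energies

$$\mathcal E_\varepsilon=\iint|z-w|^{-s}\,m_\varepsilon(dz)\,m_\varepsilon(dw)\ \ge\ m_\varepsilon(\Delta)^2$$

have bounded $\mathbf Q$-integrals. By (5) and the Paley–Zygmund and Markov inequalities, there is $L$ such that, for every good $\varepsilon$,

$$\mathbf Q\big(m_\varepsilon(\Delta)\ge1/L,\ \mathcal E_\varepsilon\le L\big)\ge1/L .$$

Since $\mathbf Q$ is finite, infinitely many of these events occur on a set of positive measure. On that set, a subsequential weak limit of $m_\varepsilon$ is a nonzero measure of finite $s$-energy carried by $\bigcap_iX^i\cap\overline U$. By Frostman's criterion, the event $\dim(\bigcap_iX^i\cap\overline U)\ge s$ has positive $\mathbf Q$-measure.

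*Step 5: closing the paths.* This event is decreasing in the soup. By FKG and Lemma 1(a), we may also require all clusters of $\Xi$ to have diameter less than $1$.

Close each $X^i$ by a path from $b_i$ to $a_i$ that stays in $B(6,1)$ and surrounds $B(6,1/2)$. Such paths have positive $\mu_{b_i,a_i}$-mass. They and the clusters they meet lie in $B(6,2)$, so $U$ is unchanged and we obtain a seed. Finally, integrate over all $a_i,b_i\in B(6,1)$. By Chapman–Kolmogorov,

$$\iint_{\mathbb C^2}\mu_{a,b}\oplus\mu_{b,a}\,da\,db=\tfrac2c\,t_\gamma^2\,\lambda(d\gamma),$$

where $t_\gamma$ is the duration of $\gamma$. So seeds have positive $\lambda^{\otimes k}\otimes\mathbb P$-measure. Their loops $\gamma^i$ lie in $B_{10}$ and have diameter at least $1$, so the proposition follows. ∎

## 6. Every portion of every boundary

We now plant a tiny seed at the point of a cluster nearest to a given point $x$. The planted loops can be recognised afterwards, so planting distorts probabilities by at most a constant factor.

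In this section $\Gamma$ means $\Gamma_{\mathbb D}$. Fix a nonconstant loop $\gamma_0\subset\mathbb D$ and a point $x\in\mathbb C$. Let $K$ be the cluster of $\gamma_0$ in $\Gamma\cup\{\gamma_0\}$, and let $d=\operatorname{dist}(x,K)$. If $d>0$, let $O$ be the component of $\mathbb C\setminus\overline K$ containing $x$. Let $M_k(K)$ be the set of points visited at least $k$ times by the loops of $K$. Define the set of bad configurations

$$\mathcal A=\big\{\overline K\subset\mathbb D,\ \ d>0,\ \ \dim\big(M_k(K)\cap\partial O\cap B(x,2d)\big)<s\big\}.$$

**Proposition 8.** $\mathbb P(\Gamma\in\mathcal A)=0$.

*Proof.* Given the loops of $K$, the remaining loops $\Gamma^\circ$ form a Poisson process with intensity $\lambda$ restricted to loops in $\mathbb D\setminus K$. To see this, let $K_0=\gamma_0$, and let $K_{j+1}$ be $K_j$ together with the loops that meet it. By induction, given the loops of $K_{j+1}$, the others are Poisson with intensity $\lambda$ restricted to loops in $\mathbb D\setminus K_j$. Now let $j\to\infty$ in the conditional Laplace functional.

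When $d>0$, choose $y\in\overline K$ with $|y-x|=d$, as a measurable function of $K$. For $\delta>0$, define the similarity

$$\phi(\zeta)=y+\delta\,\frac{y-x}{d}\,(\zeta-6).$$

Sample $\gamma^1,\dots,\gamma^k$ independently from $\pi$, and set

$$\Gamma'=\Gamma\cup\{\phi(\gamma^1),\dots,\phi(\gamma^k)\},\qquad \Xi=\phi^{-1}\big(\Gamma^\circ_{\phi(B_{12})}\big).$$

Let $S_\delta$ be the event that:

- (a) $\Gamma\in\mathcal A$ and $100\delta<\min\{d,\ \operatorname{dist}(y,\partial\mathbb D),\ \operatorname{diam}\gamma_0\}$;
- (b) every loop of $\Gamma^\circ$ that meets $\phi(\overline B_{11})$ lies in $\phi(B_{12})$;
- (c) $(\gamma^1,\dots,\gamma^k;\Xi)$ is a seed.

*Step 1: there is $p_0>0$ with $\liminf_{\delta\to0}\mathbb P(S_\delta)\ge p_0\,\mathbb P(\Gamma\in\mathcal A)$.* Condition on the loops of $K$. They determine (a), and on $\mathcal A$ condition (a) holds for all small $\delta$. The events (b) and (c) are conditionally independent, since they concern disjoint sets of loops.

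The collection $\Xi$ is stochastically dominated by a full soup in $B_{12}$. So Proposition 7 bounds the conditional probability of (c) from below.

A loop violating (b) has diameter at least $\delta$. If it surrounds $\phi(\overline B_{11})$, then, being disjoint from the connected set $K$, it surrounds $K$ and has diameter at least $\operatorname{diam}\gamma_0$. Such loops in $\mathbb D$ have finite mass. The other violating loops have bounded mass by (T) and scaling. So the conditional probability of (b) is bounded below, uniformly in $K$ and $\delta$.

*Step 2: on $S_\delta$ we have $\Gamma'\notin\mathcal A$.* Use primes for the objects defined from $\Gamma'$. Each new loop lies in $\mathbb D$, surrounds a neighbourhood of $y$, and has smaller diameter than $K$. Hence it meets $K$. By (b) and (c), $K'$ consists of $K$, the new loops, and the clusters of $\phi(\Xi)$ that they meet. These clusters have diameter less than $\delta$, and everything added to $K$ lies in $\phi(B_{11})$. In particular $d'\ge d-17\delta>d/2$.

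For $\zeta\in\overline Z$ we have

$$|\phi(\zeta)-x|^2=|d+\delta(\zeta-6)|^2\le d^2-6d\delta+400\delta^2<d^2 .$$

So $\phi(\overline Z)$ lies in the disc $B(x,d)$, which misses $\overline K$. It follows that $\phi(U)$ misses $\overline{K'}$. So does the segment from $\phi(-13)$ to $x=\phi(6-d/\delta)$. Thus $\phi(U)\subset O'$, and

$$\phi\big(\gamma^1\cap\dots\cap\gamma^k\cap\overline U\big)\subset M_k(K')\cap\partial O'\cap B(x,2d').$$

The left side has dimension at least $s$, so $\Gamma'\notin\mathcal A$.

*Step 3: there is $C$, independent of $\delta$, such that for every measurable set $\mathcal F$ of configurations,*

$$\mathbb P(S_\delta,\ \Gamma'\in\mathcal F)\le C\,\mathbb P(\Gamma\in\mathcal F).\tag{7}$$

In any configuration, consider the loops of diameter at least $\delta$ in the cluster of $\gamma_0$. Call a $k$-tuple of distinct such loops *leading* if its members are strictly closer to $x$ than all the other such loops. A configuration has at most $k!$ leading tuples.

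On $S_\delta$, the new loops are leading in $\Gamma'$. Indeed, they have diameter at least $\delta$ and meet $\phi(\overline Z)\subset B(x,d)$. The loops of $K$ miss this disc, and all other loops of $K'$ have diameter less than $\delta$.

By similarity invariance of $\lambda$, the conditional law of the new loops given $\Gamma$ is at most $C_0\lambda^{\otimes k}$, for a constant $C_0$. Let $\lambda_{\mathbb D}$ be $\lambda$ restricted to loops in $\mathbb D$. The Mecke formula gives

$$\begin{aligned}\mathbb P(S_\delta,\ \Gamma'\in\mathcal F)&\le C_0\,\mathbb E\int\lambda_{\mathbb D}^{\otimes k}(d\ell)\,\mathbf 1\{\ell\text{ is leading in }\Gamma\cup\ell\}\,\mathbf 1_{\mathcal F}(\Gamma\cup\ell)\\&\le C_0\,k!\;\mathbb P(\Gamma\in\mathcal F).\end{aligned}$$

*Step 4: conclusion.* Let $\eta>0$. The $\sigma$-algebras generated by the loops of diameter above $1/j$ increase to the full $\sigma$-algebra. So there are $j$ and a set $\mathcal A_j$, determined by these loops, with $\mathbb P(\Gamma\in\mathcal A\triangle\mathcal A_j)<\eta$.

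If $20\delta<1/j$, then $\Gamma\in\mathcal A_j$ if and only if $\Gamma'\in\mathcal A_j$. On $S_\delta$ we have $\Gamma\in\mathcal A$ and $\Gamma'\notin\mathcal A$, so one of $\Gamma,\Gamma'$ lies in $\mathcal A\triangle\mathcal A_j$. By (7), $\mathbb P(S_\delta)\le(1+C)\eta$. Step 1 now gives $p_0\,\mathbb P(\Gamma\in\mathcal A)\le(1+C)\eta$, and $\eta$ is arbitrary. ∎

**Proof of the lower bounds in the Theorem.** Apply Proposition 8 and the Mecke formula, with $\gamma_0$ ranging over the loops of the soup, and recall from (S) that $\overline K\subset\mathbb D$. Almost surely, for every cluster $K$, every component $O$ of $\mathbb C\setminus\overline K$, every rational point $x\in O$ and every rational $s\in(0,2-\xi_c(2k))$,

$$\dim\big(M_k\cap\partial O\cap B(x,2\operatorname{dist}(x,K))\big)\ge s .$$

Let $V$ be an open set containing a point $u\in\partial O$. Choose a rational $x\in O$ so close to $u$ that $B(x,2|x-u|)\subset V$. Since $\operatorname{dist}(x,K)\le|x-u|$, we obtain $\dim(M_k\cap\partial O\cap V)\ge s$. Let $s\uparrow2-\xi_c(2k)$. Together with Section 4, this proves the Theorem. ∎

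**Remark.** We used (E) only at the level of exponents. Qian's theorem in fact gives $q(\varepsilon)\asymp\varepsilon^{\xi_c(n)}$. With this, the proofs of Proposition 4(i) and Lemma 5 work for $\alpha=\xi_c(n)$, and (3) yields $p(\varepsilon)\asymp\varepsilon^{\xi_c(n)}$. This is the counterpart of the up-to-constants estimate [1, Theorem 1.3]. We do not reprove the separation lemma of [1] or its results on generalized intersection exponents, which the Theorem does not need.

## References

1. Y. Gao, X. Li, W. Qian, *Multiple points on the boundaries of Brownian loop-soup clusters*, arXiv:2205.11468 (journal version 2026).
2. G. F. Lawler, *The dimension of the frontier of planar Brownian motion*, Electron. Commun. Probab. 1 (1996).
3. R. Kiefer, P. Mörters, *The Hausdorff dimension of the double points on the Brownian frontier*, J. Theoret. Probab. 23 (2010).
4. K. Burdzy, W. Werner, *No triple point of planar Brownian motion is accessible*, Ann. Probab. 24 (1996).
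5. G. F. Lawler, O. Schramm, W. Werner, *Values of Brownian intersection exponents II: Plane exponents*, Acta Math. 187 (2001); and *Analyticity of intersection exponents for planar Brownian motion*, Acta Math. 189 (2002).
6. W. Qian, *Generalized disconnection exponents*, Probab. Theory Related Fields 179 (2021), 117–164.
7. Y. Gao, X. Li, R. Liu, W. Qian, *Non-existence of several random fractals in Brownian motion and Brownian loop soup*, arXiv:2507.20324.
8. G. F. Lawler, O. Schramm, W. Werner, *Sharp estimates for Brownian non-intersection probabilities*, arXiv:math/0101247.
9. H. Kesten, *Scaling relations for 2D-percolation*, Comm. Math. Phys. 109 (1987).
10. Ş. Nacu, W. Werner, *Random soups, carpets and fractal dimensions*, J. Lond. Math. Soc. 83 (2011).
11. J.-F. Le Gall, *Le comportement du mouvement brownien entre les deux instants où il passe par un point double*, J. Funct. Anal. 71 (1987), 246–262.
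12. M. Aizenman, G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991).
13. G. F. Lawler, W. Werner, *The Brownian loop soup*, Probab. Theory Related Fields 128 (2004).
14. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.
15. G. Cai, Y. Gao, *Uniqueness of generalized conformal restriction measures and Malliavin–Kontsevich–Suhov measures for $c\in(0,1]$*, arXiv:2502.05890.
16. S. Sheffield, W. Werner, *Conformal loop ensembles: the Markovian characterization and the loop-soup construction*, Ann. of Math. 176 (2012).
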